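\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ob}{\bar{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hook}{\,\lrcorner\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Obstruction flat boundaries in $\C^2$]{A short proof of the Curry--Ebenfelt theorem\\ on obstruction flat boundaries in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
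Curry and Ebenfelt showed that a bounded strictly pseudoconvex domain in $\C^2$ with obstruction flat boundary has locally spherical boundary, provided it carries a holomorphic vector field whose real part is approximately tangent to the boundary. Their proof uses an integral identity, valid on abstract compact CR $3$-manifolds, which they obtain by a prolongation in CR tractor calculus. We give a short elementary proof of the identity and of the theorem. If $u$ is a complex solution of the infinitesimal automorphism equation $Du=0$, then $u^2$ times the Cartan tensor equals $D\Phi$ for an explicit function $\Phi$, and the identity follows on integrating by parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^2$ be a smoothly bounded strictly pseudoconvex domain. Cheng and Yau \cite{CY} obtained the complete K\"ahler--Einstein metric of $\Omega$ by solving Fefferman's complex Monge--Amp\`ere equation \cite{Fef}. The boundary expansion of their solution generally contains logarithms \cite{LM}, and by work of Graham \cite{Gr1,Gr2} these are absent exactly when a local CR invariant $\cO$ of $\partial\Omega$, the \emph{obstruction density}, vanishes. A strictly pseudoconvex CR $3$-manifold with $\cO=0$ is called \emph{obstruction flat}. Locally spherical manifolds have this property, and the converse fails locally \cite{Gr1}. A strong form of the Ramadanov conjecture predicts that the converse holds for boundaries of bounded domains in $\C^2$. This was confirmed for complete Reinhardt domains in \cite{BC,Nak}, for compact CR $3$-manifolds with a transverse symmetry by Ebenfelt \cite{Eb}, and for those with any nontrivial infinitesimal symmetry by Curry and Ebenfelt \cite{CE1}.

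In \cite{CE2} Curry and Ebenfelt replaced the symmetry by an open condition. The purpose of this paper is to give a simpler proof of their results, which are Theorems \ref{thm:domain}, \ref{thm:abstract} and \ref{thm:identity} below.

\begin{definition}[\cite{CE2}]
Let $X$ be a $(1,0)$-vector field along a real hypersurface $M=\{\rho=0\}\subset\C^2$, where $d\rho\neq0$, and put $u=\overline{iX\rho}$. Then $\Re X$ is \emph{strictly $1$-approximately tangent} to $M$ at those points where $(\Im u)^2<(\Re u)^2$. The choice of $\rho$ is immaterial.
\end{definition}

\begin{theorem}\label{thm:domain}
Let $\Omega\subset\C^2$ be a smoothly bounded strictly pseudoconvex domain with obstruction flat boundary. Suppose that some holomorphic vector field $X$ on $\overline\Omega$ has real part strictly $1$-approximately tangent to $\partial\Omega$ almost everywhere. Then $\partial\Omega$ is locally spherical.
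\end{theorem}

For instance, $i$ times the Euler field satisfies the tangency hypothesis on every domain $C^1$ close to the unit ball. The vector field enters the proof only through the fact that $u$ solves the \emph{infinitesimal automorphism equation}
\begin{equation}\label{eq:aut}
Du:=\nabla_1\nabla_1u+iA_{11}u=0,
\end{equation}
where $\nabla$ and $A_{11}$ are the Tanaka--Webster connection and torsion. Theorem \ref{thm:domain} is therefore a case of an intrinsic statement.

\begin{theorem}\label{thm:abstract}
Let $M$ be a compact, obstruction flat, strictly pseudoconvex CR $3$-manifold. If \eqref{eq:aut} has a complex solution $u$ of weight $(1,1)$ with $(\Im u)^2<(\Re u)^2$ almost everywhere, then $M$ is locally spherical.
\end{theorem}

Behind both theorems is an integral identity for Cartan's umbilical tensor $Q$.

\begin{theorem}\label{thm:identity}
On a compact, obstruction flat, strictly pseudoconvex CR $3$-manifold $M$, every complex solution $u$ of \eqref{eq:aut} of weight $(1,1)$ satisfies
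\[
\int_M u^2|Q|^2=0.
\]
\end{theorem}

The proof in \cite{CE2} prolongs $u$ to an endomorphism of the CR tractor bundle satisfying a first order system, and pairs the square of this endomorphism with the divergence of the tractor curvature. We replace all of this by the pointwise formula
\begin{equation}\label{eq:key}
u^2Q_{11}=D\Phi,\qquad
\Phi=\nabla_1u\,\nabla^1u-\tfrac13u\,(\nabla^1\nabla_1u+\nabla_1\nabla^1u)-\tfrac16Ru^2,
\end{equation}
where $R$ is the Webster curvature. It is checked in a few lines in Proposition \ref{prop:key}. Obstruction flatness says that $Q$ is annihilated by the formal adjoint of $D$, so Theorem \ref{thm:identity} follows at once. The background needed is the Tanaka--Webster structure equations, the standard formulae for $Q$ and $\cO$, and Cartan's criterion for sphericity.

\begin{remark}
When $u=1$ the torsion vanishes and \eqref{eq:key} is the familiar formula $Q_{11}=-\frac16\nabla_1\nabla_1R$. Our argument then reduces to that of Ebenfelt \cite{Eb}, which goes back to a lemma of Calabi \cite[p.~273]{Cal}. The idea of using complex solutions of \eqref{eq:aut} is due to Curry and Ebenfelt, and $\Phi$ is implicit in their proof: it is minus the upper right entry of the square of their tractor endomorphism. What we add is that this one function suffices, and that \eqref{eq:key} can be verified directly.
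\end{remark}

We also record a quick application of Theorem \ref{thm:identity}. It recovers the strong Ramadanov conjecture for ellipsoids, which Gregorovic, Kossovskiy, Li and Shi \cite{GKLS} recently proved by computing the obstruction function.

\begin{corollary}\label{cor:ellipsoid}
An obstruction flat real ellipsoid in $\C^2$ is locally spherical.
\end{corollary}

\subsection{Outline of the Paper}
Section \ref{sec:background} fixes notation and states the standard facts that we use. Section \ref{sec:fields} shows that holomorphic vector fields give solutions of \eqref{eq:aut}. Formula \eqref{eq:key} is proved in Section \ref{sec:potential}, and the results above are deduced in Section \ref{sec:proofs}.

\section{Pseudohermitian calculus on CR $3$-manifolds}\label{sec:background}

Let $(M,H,J)$ be a smooth strictly pseudoconvex CR $3$-manifold without boundary, and fix a positively oriented contact form $\theta$ with Reeb field $T$. A density of weight $(1,1)$ is a section of $\C\otimes(TM/H)$. Since $\theta$ gives a real parallel trivialization of this bundle, we regard such densities as complex functions. Integrals are taken against $\theta\wedge d\theta$.

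Choose a local frame $Z_1$ of $T^{1,0}M$ of unit length, and let $(\theta,\theta^1,\theta^{\ob})$ be dual to $(T,Z_1,Z_{\ob})$. The purely imaginary connection form $\omega=\omega_1{}^1$, the torsion $A=A_{11}$ and the curvature $R$ satisfy the structure equations (see \cite{Lee88})
\begin{equation}\label{eq:structure}
\begin{gathered}
d\theta=i\theta^1\wedge\theta^{\ob},\qquad
d\theta^1=\theta^1\wedge\omega+\bar A\,\theta\wedge\theta^{\ob},\\
d\omega=R\,\theta^1\wedge\theta^{\ob}+(\nabla_{\ob}A)\,\theta^1\wedge\theta-(\nabla_1\bar A)\,\theta^{\ob}\wedge\theta .
\end{gathered}
\end{equation}
From now on we omit the tensor indices of $A=A_{11}$ and $Q=Q_{11}$. \emph{Subscripts on functions and tensors denote covariant derivatives, taken from left to right.} For example, $u_{1\ob}=\nabla_{\ob}\nabla_1u$ and $A_{\ob1}=\nabla_1\nabla_{\ob}A_{11}$.

A tensor component $\sigma$ has \emph{type} $k$ if its number of lower indices $1$ minus its number of lower indices $\ob$ is $k$. Thus $u$, $u_1$ and $\bar Q$ have types $0$, $1$ and $-2$. Covariant derivatives are given by
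\[
d\sigma-k\sigma\omega=\sigma_1\theta^1+\sigma_{\ob}\theta^{\ob}+\sigma_0\theta .
\]
Applying $d$ and using \eqref{eq:structure} yields the commutation rules \cite[Lemma 2.3]{Lee88}
\begin{equation}\label{eq:commute}
\sigma_{\ob1}=\sigma_{1\ob}-i\sigma_0-kR\sigma,\qquad
\sigma_{01}=\sigma_{10}+A\sigma_{\ob}-kA_{\ob}\sigma .
\end{equation}
If $\sigma$ is a global tensor of type $-1$, then $d(\sigma\,\theta^{\ob}\wedge\theta)=-i\sigma_1\,\theta\wedge d\theta$. For compact $M$, Stokes' theorem then gives
\begin{equation}\label{eq:div}
\int_M\sigma_1=0 .
\end{equation}

\subsection{The Cartan tensor and the obstruction density}
By \cite[Lemma 2.2]{CL}, with the sign convention of \cite{CE2}, Cartan's tensor is
\begin{equation}\label{eq:Q}
Q=-\tfrac16R_{11}-\tfrac i2RA+A_0+\tfrac{2i}3A_{\ob1}.
\end{equation}
Cartan's theorem \cite{Car} states that $M$ is locally spherical if and only if $Q=0$. The obstruction density is $\cO=\frac13(Q_{\ob\ob}-i\bar AQ)$; on a hypersurface in $\C^2$ this is a nonzero multiple of Graham's obstruction (see \cite{Gr2} and \cite[Section 3]{CE1}). Writing $D\sigma=\sigma_{11}+iA\sigma$ for tensors of any type, we have
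\begin{equation}\label{eq:O}
D\bar Q=3\overline{\cO}.
\end{equation}

\section{Holomorphic vector fields and the infinitesimal automorphism equation}\label{sec:fields}

The following fact is needed only for the embedded results. It is derived in \cite[Section 3]{CE2} from deformation theory; we read it off from \eqref{eq:structure}.

\begin{lemma}\label{lem:field}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface, with defining function $\rho$ signed so that $\theta=i\partial\rho|_{TM}$ is positively oriented. If $X=a\,\partial_z+b\,\partial_w$, where $a$ and $b$ are smooth CR functions on $M$, then $u=\overline{iX\rho}$ satisfies $Du=0$.
\end{lemma}

\begin{proof}
Write $\theta=p\,dz+q\,dw$, with $p=i\,\partial\rho/\partial z$ and $q=i\,\partial\rho/\partial w$. On $M$ the forms $dz$ and $dw$ are closed, linearly independent, and annihilate $Z_{\ob}$. Hence contracting $d(f\,dz+g\,dw)$ with $Z_{\ob}$ simply applies $Z_{\ob}$ to $f$ and $g$. By \eqref{eq:structure},
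\[
Z_{\ob}\hook d\theta=-i\theta^1,\qquad
Z_{\ob}\hook d\theta^1=-\omega(Z_{\ob})\,\theta^1-\bar A\,\theta .
\]
The first equation gives $\theta^1=ip_{\ob}\,dz+iq_{\ob}\,dw$. The $dz$ component of the second then reads $iZ_{\ob}p_{\ob}+i\omega(Z_{\ob})p_{\ob}=-\bar Ap$, that is, $p_{\ob\ob}=i\bar Ap$. Thus $D\bar p=0$, and likewise $D\bar q=0$. Since $u=\bar a\bar p+\bar b\bar q$ and $Z_1\bar a=Z_1\bar b=0$, we get $Du=0$.
\end{proof}

\section{A potential for $u^2Q$}\label{sec:potential}

\begin{proposition}\label{prop:key}
Let $u$ be a complex function with $Du=0$. Then the globally defined function
\[
\Phi=u_1u_{\ob}-\tfrac13u\,(u_{1\ob}+u_{\ob1})-\tfrac16Ru^2
\]
satisfies $D\Phi=u^2Q$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:commute} to $u$ and to $u_1$, and use $u_{11}=-iAu$:
\begin{equation}\label{eq:rules}
\begin{aligned}
u_{\ob1}&=u_{1\ob}-iu_0, &\qquad u_{1\ob1}&=-iu_{10}-Ru_1-iAu_{\ob}-iA_{\ob}u,\\
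u_{01}&=u_{10}+Au_{\ob}, & u_{101}&=Au_{1\ob}-A_{\ob}u_1-iAu_0-iA_0u .
\end{aligned}
\end{equation}
Put
\[
F=u_{1\ob}+iu_0+Ru,\qquad
G=uu_{1\ob}-u_1u_{\ob}+\tfrac12Ru^2,\qquad
K=i(u_1u_0-uu_{10}),
\]
so that $\Phi=\frac13uF-G$. Differentiating each of these once and inserting \eqref{eq:rules}, we find
\begin{align*}
F_1&=u_{1\ob1}+iu_{01}+Ru_1+R_1u=(R_1-iA_{\ob})u,\\
G_1&=u_1(u_{1\ob}-u_{\ob1})+u(u_{1\ob1}+iAu_{\ob}+Ru_1)+\tfrac12R_1u^2
=K+(\tfrac12R_1-iA_{\ob})u^2,\\
K_1&=iu_1(u_{01}-u_{10})+Auu_0-iuu_{101}
=-iAG+iA_{\ob}uu_1+(\tfrac i2RA-A_0)u^2 .
\end{align*}
Since $Du=0$ we have $D(uF)=uF_{11}+2u_1F_1$. The three formulae above therefore give
\begin{align*}
D(\tfrac13uF)&=(R_1-iA_{\ob})uu_1+(\tfrac13R_{11}-\tfrac i3A_{\ob1})u^2,\\
DG&=(R_1-iA_{\ob})uu_1+(\tfrac12R_{11}-iA_{\ob1}+\tfrac i2RA-A_0)u^2 .
\end{align*}
By \eqref{eq:Q}, the difference is $u^2Q$.
\end{proof}

\begin{remark}
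Although the proof does not use it, there is a simple way to guess $\Phi$. If $u$ is real and positive, then $Du=0$ says that the contact form $\hat\theta=u^{-1}\theta$ is torsion free, so that its Cartan tensor is $-\frac16\hat\nabla_1\hat\nabla_1\hat R$. Lee's transformation law \cite{Lee86} gives $-\frac16u\hat R=\Phi$. This expression is a polynomial in $u$ and its derivatives, with no $\bar u$, so it continues to make sense when $u$ is complex or has zeros.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
By Proposition \ref{prop:key} and \eqref{eq:O},
\[
u^2|Q|^2-3\Phi\,\overline{\cO}=\bar Q\,D\Phi-\Phi\,D\bar Q=(\Phi_1\bar Q-\Phi\,\bar Q_1)_1 .
\]
The tensor in parentheses is global and of type $-1$. Hence \eqref{eq:div} gives
\[
\int_Mu^2|Q|^2=3\int_M\Phi\,\overline{\cO}
\]
on every compact $M$, and the right side vanishes when $M$ is obstruction flat.
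\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:abstract} and \ref{thm:domain}]
In Theorem \ref{thm:abstract} the hypothesis says that $\Re(u^2)>0$ almost everywhere. The real part of the identity in Theorem \ref{thm:identity} then forces $Q=0$ almost everywhere, and so everywhere by continuity. By Cartan's theorem, $M$ is locally spherical. Theorem \ref{thm:domain} is the case $M=\partial\Omega$ and $u=\overline{iX\rho}$, which solves \eqref{eq:aut} by Lemma \ref{lem:field}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ellipsoid}]
In this proof subscripts label the coordinates $z_j=x_j+iy_j$, $j=1,2$. A complex affine change of variables brings the ellipsoid to the standard form $\sum(|z_j|^2+\lambda_j\Re z_j^2)=1$ with $0\le\lambda_j<1$ (see, e.g., \cite{GKLS}). After rescaling the coordinates we may take
\[
\rho=1-\sum(k_jx_j^2+y_j^2),\qquad k_j\ge1 .
\]
Let $c_j=1-1/k_j\in[0,1)$, and consider the fields $X_0=\sum z_j\,\partial/\partial z_j$ and $X_j=\sqrt{c_j}\,\partial/\partial z_j$. On $M=\{\rho=0\}$,
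\[
-X_0\rho=1+i\sum c_jk_jx_jy_j,\qquad -X_j\rho=\sqrt{c_j}\,(k_jx_j-iy_j).
\]
Put $S=(X_0\rho)^2+(X_1\rho)^2+(X_2\rho)^2$, $\alpha=\sum c_jk_j^2x_j^2$ and $\beta=\sum c_jy_j^2$. Then $\beta<1$ on $M$, and the Cauchy--Schwarz inequality gives
\[
\Re S=1-\Big(\sum c_jk_jx_jy_j\Big)^2+\alpha-\beta\ \ge\ (1+\alpha)(1-\beta)>0 .
\]
Applying Lemma \ref{lem:field} and Theorem \ref{thm:identity} to each of the three fields and adding, we obtain $\int_M\bar S\,|Q|^2=0$. Hence $Q=0$.
\end{proof}

\end{document}
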